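# Sets of constant distance from Jordan curves and quasispheres: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vellis and Wu gave sufficient conditions for the sets at small constant distance from a planar Jordan curve to be Jordan curves, uniform quasicircles, or uniform chord-arc curves. We give necessary and sufficient conditions for all three properties, and we determine the limiting two-point constant of the level curves up to an absolute factor. We also extend the characterization to quasispheres and bi-Lipschitz spheres in $\mathbb R^n$ for every $n\ne5$.

## 1. Introduction

Let $\Gamma\subset\mathbb R^n$, $n\ge2$, be a topological $(n-1)$-sphere, and let $\Omega$ be either component of its complement. Put
$$d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega),\qquad \gamma_\varepsilon=\{d=\varepsilon\},\qquad \Delta_\varepsilon=\{d>\varepsilon\}.$$
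Statements about the signed distance follow by applying our results to both components.

A *$K$-quasisphere* (*$K$-bi-Lipschitz sphere*) is the image of the unit sphere $S$ under a $K$-quasiconformal ($K$-bi-Lipschitz) homeomorphism of $\mathbb R^n$. For $n=2$ these are the quasicircles (chord-arc curves).

### Previous results

For $n=2$, let $\Gamma(a,b)$ be the subarc of smaller diameter between $a$ and $b$, let $l_{a,b}$ be the line through them, and put
$$\zeta_\Gamma(a,b)=\max_{z\in\Gamma(a,b)}\frac{\operatorname{dist}(z,l_{a,b})}{|a-b|},\qquad \zeta_\Gamma=\limsup_{|a-b|\to0}\zeta_\Gamma(a,b).$$
Vellis and Wu [VW1] proved the following for small $\varepsilon$.

- The $\gamma_\varepsilon$ are Jordan curves if $\zeta_\Gamma(a,b)\le1/2$ for all close $a,b$.
- They are uniform quasicircles if $\zeta_\Gamma<1/2$.
- They are uniform chord-arc curves if and only if they are uniform quasicircles and $\Gamma$ is chord-arc.

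The constant $1/2$ is sharp, but the conditions on $\zeta_\Gamma$ are not necessary, as a thin triangle shows. In [VW2, §1] the same authors ask for the intrinsic characteristics of domains whose level sets are uniform chord-arc curves.

In any dimension, level sets without critical points are Lipschitz hypersurfaces, and they are mutually isotopic across an interval without critical values [Fe, Fu, GS, CCL]. These results give no distortion bound that is uniform as $\varepsilon\to0$. I know of no earlier characterization in the plane, and of no analogue of the Vellis–Wu quasicircle theorem for $n\ge3$.

### New results

For a finite set $\sigma\subset\Gamma$ with at least two points, let $c_\sigma$ and $r_\sigma$ be the centre and radius of its smallest enclosing ball. Define
$$\beta=\limsup_{r_\sigma\to0}\frac{d(c_\sigma)}{2r_\sigma},\qquad \beta_2=\limsup_{a,b\in\Gamma,\ |a-b|\to0}\frac{d\big(\frac{a+b}2\big)}{|a-b|}.$$
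Then $\beta_2\le\beta\le1/2$. In the plane $\beta_2\le\zeta_\Gamma$, because $\Gamma(a,b)$ meets the perpendicular bisector of $[a,b]$.

For $x\in\Omega$, let $\Pi(x)\subset\Gamma$ be the set of points nearest to $x$. Put
$$\nu(x)=\frac{\operatorname{dist}(x,\operatorname{conv}\Pi(x))}{d(x)},\qquad \mu=\liminf_{x\in\Omega,\ d(x)\to0}\nu(x).$$
Here $\nu$ is the norm of the generalized gradient of $d$, and $\mu>0$ is a one-sided form of the positive $\mu$-reach of [CCL].

**Theorem A.** *Let $n\ge2$, $n\ne5$. The following are equivalent.*

*(a) For some $K'$, the set $\gamma_\varepsilon$ is a $K'$-quasisphere for all small $\varepsilon>0$.*

*(b) $\Gamma$ is a quasisphere and $\mu>0$.*

*(c) $\Gamma$ is a quasisphere and $\beta<1/2$.*

*Quantitatively, suppose $\Gamma$ is a $K$-quasisphere and $\nu\ge\mu_0>0$ on $\{0<d<r_0\}$. Then $\gamma_\varepsilon$ is a $K'$-quasisphere for $0<\varepsilon\le c\min(r_0,\operatorname{diam}\Gamma)$, where $K'$ and $c>0$ depend only on $n,K,\mu_0$.*

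*All these statements also hold with bi-Lipschitz spheres in place of quasispheres.*

For $n=5$ we prove (a)⇒(b)⇔(c), but leave (b)⇒(a) open.

Now let $n=2$. A *bottleneck* of width $|a-b|$ is a pair of distinct points $a,b\in\Gamma$ such that:

1. the closed disc with diameter $[a,b]$ lies in $\Omega\cup\{a,b\}$;
2. $(a,b)$ is a local minimum, not necessarily strict, of the distance on $\Gamma\times\Gamma$.

Pairs satisfying the first condition already appear in [VW1]. Adding the second makes the criterion exact.

**Theorem B.** *Let $n=2$ and $0<r\le\sup d$. Then $\gamma_\varepsilon$ is a Jordan curve for every $\varepsilon\in(0,r)$ if and only if there is no bottleneck of width less than $2r$.*

For a Jordan curve $J$, let $A(J)=\sup_{x\ne y}\operatorname{diam}J(x,y)/|x-y|$ be its Ahlfors two-point constant. Put $A(J)=\infty$ if $J$ is not a Jordan curve.

**Theorem C.** *For $n=2$,*
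$$\max\Big\{A(\Gamma),\frac1{2\mu}\Big\}\le\limsup_{\varepsilon\to0}A(\gamma_\varepsilon)\le\max\Big\{2A(\Gamma)+1,\ 1+\frac1\mu\Big\},$$
*and $\mu\ge(1-4\beta_2^2)/(1+4\beta_2^2)$. The small level sets are uniform quasicircles (uniform chord-arc curves) if and only if $\Gamma$ is a quasicircle (a chord-arc curve) and $\beta_2<1/2$.*

So the threshold $1/2$ becomes necessary and sufficient once one measures the distance from the midpoint of a chord to the curve. This answers the question in [VW2].

**Corollary D.** *Let $n=2$ and $\lambda_\Gamma=\limsup_{|a-b|\to0}\operatorname{length}\Gamma(a,b)/|a-b|$. If $\lambda_\Gamma<\pi/2$, the small level sets are uniform chord-arc curves. This can fail when $\lambda_\Gamma=\pi/2$.*

The previous constant was $\sqrt2$ [VW1, Remark 6.3].

We freely use that $K$-quasiconformal homeomorphisms of $\mathbb R^n$ are $\eta$-quasisymmetric, with $\eta$ depending only on $n$ and $K$, and that normalized families of them are compact.

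## 2. The slope of the distance function

The one-sided directional derivatives of $d$ at $x\in\Omega$ are given by the standard formula
$$d'(x;v)=\min_{a\in\Pi(x)}\frac{\langle v,x-a\rangle}{d(x)}.\tag{1}$$
Hence $\nu(x)=\max_{|v|\le1}d'(x;v)$.

If $c=\sum\lambda_ia_i$ is a convex combination of points of $\Gamma$, then for every $z$,
$$d(z)^2\le\sum\lambda_i|z-a_i|^2=|z-c|^2+\sum\lambda_i|c-a_i|^2.\tag{2}$$
If all $a_i$ lie in $\overline B(o,t)$, then using (2) at $z=c$ and at $z=o$ gives
$$d(c)^2\le t^2-|c-o|^2.\tag{3}$$

**Lemma 1.** *Suppose $\nu\ge\mu_0>0$ on $\{0<d<r_0\}$. If $x\in\Omega$, $t>0$ and $d(x)+t<r_0$, then some $z\in\overline B(x,t)$ has $d(z)\ge d(x)+\mu_0t$.*

*Proof.* For $0<\mu'<\mu_0$, maximize $d(z)-\mu'|z-x|$ on $\overline B(x,t)$. A maximizer has $0<d(z)<r_0$, so $\nu(z)>\mu'$. It therefore lies on the boundary sphere, and $d(z)\ge d(x)+\mu't$. Let $\mu'\to\mu_0$. ∎

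The next lemma gives (b)⇔(c). Comparisons of this kind between convexity defects and $\mu$-reach are due to Attali, Lieutier and Salinas [ALS].

**Lemma 2.** $\sqrt{(1-\mu)/(1+\mu)}\le2\beta\le\sqrt{1-\mu^2}$.

*Proof.* Suppose $\nu=\nu(x)<1$, and let $c$ be the point of $\operatorname{conv}\Pi(x)$ nearest to $x$. Then $c\in\operatorname{conv}\sigma$ for a finite set $\sigma\subset\Pi(x)$ with $\langle a-c,x-c\rangle=0$ for all $a\in\sigma$. The points of $\sigma$ are equidistant from $c$, so $c_\sigma=c$ and $r_\sigma=d(x)\sqrt{1-\nu^2}$. Since $d(c)\ge(1-\nu)d(x)$, the lower bound follows.

For the upper bound we may assume $\mu>0$. Let $0<\mu_0<\mu$, and let $\sigma$ be small with $c_\sigma\in\Omega$. Since $c_\sigma\in\operatorname{conv}\sigma$, Lemma 1 and (2) give $d(c_\sigma)+\mu_0t\le(t^2+r_\sigma^2)^{1/2}$. Taking $t=\mu_0r_\sigma/\sqrt{1-\mu_0^2}$ yields $d(c_\sigma)\le r_\sigma\sqrt{1-\mu_0^2}$. ∎

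**Proof of (a)⇒(b), for all $n$.** Write $\gamma_\varepsilon=f_\varepsilon(S)$, with the $f_\varepsilon$ uniformly quasiconformal or uniformly bi-Lipschitz. Since $\partial\Omega=\Gamma$, we have $\gamma_\varepsilon\to\Gamma$ in the Hausdorff metric. A subsequence of the $f_\varepsilon$ therefore converges to a map of the same class taking $S$ onto $\Gamma$.

The two components of $\mathbb R^n\setminus\gamma_\varepsilon$ must be $\{d<\varepsilon\}$ and $\Delta_\varepsilon$. For $x=f_\varepsilon(u)\in\gamma_\varepsilon$, let $z_t=f_\varepsilon((1\pm t)u)$, with the sign chosen so that $z_t\in\Delta_\varepsilon$. By quasisymmetry,
$$d(z_t)\ge\varepsilon+\operatorname{dist}(z_t,\gamma_\varepsilon)\ge d(x)+|z_t-x|/\eta(1).$$
Letting $t\to0$ gives $\nu(x)\ge1/\eta(1)$. ∎

## 3. The plane

We use two results of [VW1], Lemmas 4.1 and 4.5.

- **(P1)** If $\gamma_\varepsilon$ is a Jordan curve and $E\subset\Gamma$ is a closed arc or a point, then $\{z\in\gamma_\varepsilon:\operatorname{dist}(z,E)=\varepsilon\}$ is connected.
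- **(P2)** The boundary of each component of $\Delta_\varepsilon$ is a Jordan curve.

Fix $p,q\in\Omega$. For $a,b\in\Gamma$ with $p,q\notin[a,b]$, close up $[a,b]$ by a path in $\Gamma$. Let $w(a,b)$ be the winding number of this loop about $p$ minus its winding number about $q$.

Since $\Omega$ is connected, $w$ does not depend on the path. It is locally constant, and $w(a,a)=0$. Its sum over the sides of a closed polygon with vertices on $\Gamma$ is the difference of the winding numbers of that polygon. We also note:

**(W)** If the open disc with diameter $[a,b]$ misses $\Gamma$, and $p,q$ lie in it on opposite sides of $[a,b]$, then $w(a,b)=\pm1$.

**Lemma 3.** *If $d(p),d(q)\ge\varepsilon$, $|a-b|\le2\varepsilon$ and $w(a,b)\ne0$, then there is a bottleneck of width at most $|a-b|$.*

*Proof.* The function $w$ is defined on all pairs at distance less than $2\varepsilon$. By compactness and local constancy, there is a shortest pair with $w\ne0$. Call it $(a,b)$ again. It is a local minimum of the distance.

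Suppose a third point $c\in\Gamma$ lies in the closed disc with diameter $[a,b]$. Then $w(a,c)=w(c,b)=0$ by minimality. By (3), $d<\varepsilon$ on the triangle $abc$, except possibly at the midpoint of $[a,b]$. So the triangle contains neither $p$ nor $q$, which gives the contradiction $w(a,b)=0$.

Thus the closed disc minus $\{a,b\}$ misses $\Gamma$. It lies in $\Omega$, since otherwise the loop defining $w(a,b)$ would miss $\Omega$ and $w(a,b)$ would vanish. ∎

### Proof of Theorem B

*Necessity.* Let $a=(0,\varepsilon)$, $b=(0,-\varepsilon)$ be a bottleneck. Near $0$ we have $d=\min(d_a,d_b)$ and $d_a+d_b\ge2\varepsilon$, where $d_a,d_b$ are the distances to small arcs of $\Gamma$ about $a,b$.

Fix a small $h>0$. For small $t\ne0$, at the two ends of $\{t\}\times[-h,h]$ the function $d_a-d_b$ has opposite signs, and $d<\varepsilon$. At a zero of $d_a-d_b$ we have $d\ge\varepsilon$. So $\gamma_\varepsilon$ has points $p,q$ near $0$ on opposite sides of $[a,b]$.

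The loop defining $w(a,b)$ meets $\gamma_\varepsilon$ only at $0$. By (W), $\gamma_\varepsilon\setminus\{0\}$ is disconnected, so $\gamma_\varepsilon$ is not a Jordan curve.

*Sufficiency.* Assume there is no bottleneck of width less than $2r$, and let $0<\varepsilon<r$.

**(i) $\Delta_\varepsilon$ is connected.** Suppose $p,q$ lie in different components, and choose $\varepsilon<\varepsilon'<\min(r,d(p),d(q))$. The compact set $\{\operatorname{dist}(\cdot,\Gamma)\le\varepsilon\}$ separates $p$ from $q$. So its neighbourhood $\bigcup_{a\in\Gamma}B(a,\varepsilon')$ contains a loop with different winding numbers about $p$ and $q$.

Within this union of discs, the loop is homotopic to a polygon with vertices on $\Gamma$ and sides shorter than $2\varepsilon'$. Some side has $w\ne0$, and Lemma 3 gives a contradiction.

**(ii) For $x\in\gamma_\varepsilon$, the set $\Pi(x)$ lies in a closed semicircle.** Otherwise $x$ is interior to a convex polygon with vertices in $\Pi(x)$. Its sides are shorter than $2\varepsilon$. By (3), any $q\in\Delta_\varepsilon$ lies outside the polygon. With $p=x$, some side has $w\ne0$, and Lemma 3 again gives a contradiction.

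**(iii) $\gamma_\varepsilon=\partial\Delta_\varepsilon$.** The set $\{d\ge\varepsilon\}$, with $\infty$ added if $\Omega$ is unbounded, is the nested intersection of the continua $\overline{\Delta_{\varepsilon'}}$, $\varepsilon'<\varepsilon$, in the Riemann sphere. So it has no isolated points.

Suppose $x\in\gamma_\varepsilon\setminus\overline{\Delta_\varepsilon}$. Then there are distinct $p_1,p_2,p_3\in\gamma_\varepsilon$ arbitrarily near $x$, all local maxima of $d$. Thus $\nu(p_i)=0$, and by (ii) each $\Pi(p_i)$ contains an antipodal pair $p_i\pm\varepsilon u_i$. Since $d(p_j)=\varepsilon$,
$$|\langle p_j-p_i,u_i\rangle|\le|p_j-p_i|^2/(2\varepsilon).$$
So every angle of the possibly degenerate triangle $p_1p_2p_3$ is close to $0$ or $\pi$. One of them, say at $p_2$, is close to $\pi$. Then $p_1,p_3$ lie on opposite sides of the chord with ends $p_2\pm\varepsilon u_2$. Now (W) and Lemma 3 give a contradiction.

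By (i), (iii) and (P2), $\gamma_\varepsilon$ is a Jordan curve. ∎

### Proof of Theorem C

*Upper bound.* We may assume $A=A(\Gamma)<\infty$ and $\mu>0$. Fix $0<\mu_0<\mu$. The midpoint of a bottleneck has $\nu=0$, so there are no short bottlenecks. Take $\varepsilon$ so small that Theorem B and (i) apply up to level $2\varepsilon$, and $\nu>\mu_0$ on $\{0<d\le2\varepsilon\}$.

Let $x,y\in\gamma_\varepsilon$ and $s=|x-y|$. It suffices to join $x$ and $y$ by a connected subset of $\gamma_\varepsilon$ of suitably bounded diameter.

If $s\ge2\varepsilon$, take $x'\in\Pi(x)$ and $y'\in\Pi(y)$, and apply (P1) to $\Gamma(x',y')$. The resulting set has diameter at most $A(s+2\varepsilon)+2\varepsilon\le(2A+1)s$.

If $s<2\varepsilon$, then $|d-\varepsilon|\le s/2<\varepsilon$ on $[x,y]$. Each component $I$ of $[x,y]\setminus\gamma_\varepsilon$ is a crosscut of one side of $\gamma_\varepsilon$, and divides that side into two parts.

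- Suppose $I\subset\Delta_\varepsilon$. One part $G$ misses the connected set $\Delta_{\varepsilon+s/2}$. For $z\in G$, maximize $d(z')-\mu_0|z'-z|$ over $z'\in\overline G$. A maximizer lies neither in $G$ nor on $\gamma_\varepsilon$, so it lies on $I$. Hence $\operatorname{dist}(z,I)\le s/(2\mu_0)$.
- Suppose $I\subset\{d<\varepsilon\}$. One part $G$ misses $\Gamma$. For $z\in\partial G\setminus\overline I$, a shortest segment from $z$ to $\Gamma$ enters $G$ and must leave it at some $u\in I$. Then $|z-u|=\varepsilon-d(u)\le s/2$.

In both cases, the ends of $I$ are joined by an arc of $\gamma_\varepsilon$ within distance $s/(2\mu_0)$ of $I$. Replace every $I$ by such an arc and take the closure. This gives a connected subset of $\gamma_\varepsilon$ containing $x,y$, of diameter at most $(1+1/\mu_0)s$.

*Lower bound.* Suppose $A(\gamma_\varepsilon)\le A'$ for all small $\varepsilon$. Taking Hausdorff limits of subarcs gives $A(\Gamma)\le A'$.

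Fix $x\in\gamma_\varepsilon$. For small $t$, the two branches of $\gamma_\varepsilon$ leaving $x$ first meet $\partial B(x,t)$ at points $x+tv_1(t)$ and $x+tv_2(t)$. Both arcs between these points have diameter at least $t$, so $|v_1(t)-v_2(t)|\ge1/A'$. Let $v_1,v_2$ be subsequential limits as $t\to0$. By (1), $\langle v_i,x-a\rangle\ge0$ for all $a\in\Pi(x)$.

If $v_1\ne-v_2$, their unit bisector $v$ therefore satisfies $d'(x;v)\ge|v_1-v_2|/2\ge1/(2A')$.

If $v_1=-v_2$, then $\Pi(x)$ is a single point or an antipodal pair orthogonal to $v_1$. In the first case $\nu(x)=1$. The second is impossible, since (W) would make $\gamma_\varepsilon\setminus\{x\}$ disconnected. Hence $\mu\ge1/(2A')$.

*Midpoints.* If $\beta_2=1/2$, the inequality for $\mu$ is trivial. If $\beta_2<1/2$, there are no short bottlenecks, so (ii) holds near $\Gamma$. In the first half of the proof of Lemma 2, we may then take $\sigma$ to be the two ends of a shortest circular arc containing $\Pi(x)$. This gives $4\beta_2^2\ge(1-\mu)/(1+\mu)$, as claimed.

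Together with $\beta_2\le\beta$ and Lemma 2, this shows that $\beta_2<1/2$ if and only if $\mu>0$. The characterization for quasicircles follows from the two bounds and Ahlfors' two-point criterion. The one for chord-arc curves follows from the bi-Lipschitz case of Theorem A. ∎

### Proof of Corollary D

Let $o$ be the midpoint of $[a,b]$, with $d(o)>0$. Radial projection onto $\partial B(o,d(o))$ is 1-Lipschitz on $\Gamma$ and sends $a,b$ to antipodal points. So $\operatorname{length}\Gamma(a,b)\ge\pi d(o)$, and $\beta_2\le\lambda_\Gamma/\pi$. A curve with $\lambda_\Gamma<\infty$ is chord-arc, so Theorem C applies.

For sharpness, take a smooth convex curve containing the segment $[-1,1]$. For each $k\ge3$, replace the subsegment of centre $2^{-k}$ and radius $4^{-k}$ by an outward semicircle (compare [VW1, Remark 5.2]). The bounded side has $\beta_2=1/2$.

For short arcs meeting no semicircle, or at least two, the ratio of arc to chord tends to $1$. For arcs meeting exactly one, the ratio is at most $\pi/2$. After scaling, the only nontrivial case has ends $1+t$ and $e^{i\theta}$, length $t+\theta$, and chord $\ell=(t^2+4(1+t)\sin^2\frac\theta2)^{1/2}$.

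- For $\theta\le\pi/2$, Cauchy–Schwarz gives $t+\theta\le(1+\pi^2/8)^{1/2}\ell\le\pi\ell/2$.
- For $\theta\ge\pi/2$, the bound holds at $t=0$, and $\partial\ell/\partial t\ge1/\sqrt2>2/\pi$.

So $\lambda_\Gamma=\pi/2$. ∎

## 4. A gluing lemma

We use three results from geometric topology. A map is called *$K$-regular* if it is locally $K$-bi-Lipschitz or, in the quasiconformal version of a statement (dimension at least 2), $K$-quasiconformal.

A map $p:X\to S^m$ is a *$\delta$-equivalence* if there are a map $q:S^m\to X$ and homotopies $pq\simeq\mathrm{id}$ and $qp\simeq\mathrm{id}$ such that the tracks of the first, and the $p$-images of the tracks of the second, have diameter at most $\delta$.

**(T1) α-approximation.** For every $\theta>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed topological $m$-manifold to $S^m$ is $\theta$-close to a homeomorphism.

This is due to Chapman and Ferry [CF] for $m\ge5$, and to Jakobsche [Ja] for $m=2,3$, using Perelman's proof of the Poincaré conjecture when $m=3$. We do not use $m=4$.

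**(T2) Lipschitz approximation** ([Su], [TV1, §4]). For $m\ne4$, a homeomorphism between closed Lipschitz $m$-manifolds is a uniform limit of bi-Lipschitz homeomorphisms.

**(T3) Sullivan's deformation theorem, quantitative form** ([Su], [TV1, §3]; see also [Lu] and [Al, §6]). Let $U\subset\mathbb R^m$ be open, $Q\subset U$ compact, and $\theta>0$. There is $\delta=\delta(U,Q,\theta)>0$ with the following property. Every $K$-regular embedding $h:U\to\mathbb R^m$ with $|h-\mathrm{id}|\le\delta$ agrees on $Q$ with a $K'$-regular homeomorphism $H$ of $\mathbb R^m$ satisfying $|H-\mathrm{id}|\le\theta$. Here $K'=K'(K,U,Q,\theta)$.

It is essential that $\delta$ in (T3) does not depend on $K$. For $m=1$, all three statements are elementary.

An *$(m,L_0)$-space* is a complete length space in which every open unit ball is $L_0$-bi-Lipschitz homeomorphic to an open subset of $\mathbb R^m$. Quasiconformality is read in these charts. We write $E^t$ for the open $t$-neighbourhood of a set $E$.

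Let $Y$ be such a space, let $X$ be a metric space that is a topological $m$-manifold, and let $p:X\to Y$ be a map. In the quasiconformal version we take $X=Y$. A *$\delta$-section* over an open set $U\subset Y$ is a continuous injection $g:U\to X$ with $\operatorname{dist}(pg(u),u)\le\delta$ for all $u\in U$. By invariance of domain, it is an open embedding.

**Lemma 4.** *There is $\delta=\delta(m,L_0)>0$ with the following property. Suppose that for each $y\in Y$ there is a $K$-regular $\delta$-section $g_y$ over $B(y,1)$ whose image contains $p^{-1}(B(y,1/2))$. Let $E\subset Y$, possibly empty, and let $g_0$ be a $K$-regular $\delta$-section over $E^1$. Then there is a $K'$-regular $\frac1{10}$-section over $Y$ equal to $g_0$ on $E$, where $K'=K'(m,L_0,K)$.*

The proof follows the colouring method of Tukia and Väisälä [TV2].

*Proof.* Let $a=1/100$, and take a maximal $a$-separated subset of $Y$. Colour it with $M=M(m,L_0)$ colours so that points of the same colour are more than $20a$ apart. Let $E_k$ be the union of $E$ and the closed $a$-balls about the points of colour at most $k$. Thus $E_0=E$ and $E_M=Y$. Put $a_k=4^{-k}a$.

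We construct $K_k$-regular $\delta_k$-sections $g_k$ over $E_k^{a_k}$, equal to $g_0$ on $E$. Here $\delta_M=a_M/4$. The numbers $\delta_k\le\delta_{k+1}/2$ are chosen backwards as described below, and $\delta=\delta_0$.

Given $g_k$ and a point $y$ of colour $k+1$, put
$$W=E_k^{a_k}\cap B(y,10a),\qquad W'=E_k^{a_k/2}\cap B(y,2a).$$
The embedding $h=g_y^{-1}g_k$ is defined on $W$, is regular with a controlled constant, and moves points by at most $2\delta_k$.

Let $\xi$ be a chart on $B(y,1)$ with $\xi(y)=0$. By completeness, $\xi(W)$ contains the $a_k/(2L_0)$-neighbourhood of $\xi(W')$. Using a fixed fine cubical grid, we find $\xi(W')\subset Q\subset U\subset\xi(W)$, where the pair $(U,Q)$ belongs to a finite list depending only on $m,L_0,k$.

Choose $\delta_k$ small enough for (T3) to apply to every pair on this list, with $\theta=\delta_{k+1}/(2L_0)$. This choice does not involve $K$. We obtain an embedding $H_y:B(y,2a)\to B(y,1)$ that is regular with a controlled constant, equals $h$ on $W'$, and moves points by at most $\delta_{k+1}/2$.

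Set $g_{k+1}=g_k$ on $E_k^{a_{k+1}}$, and $g_{k+1}=g_yH_y$ on each ball $B(y,2a)$ of colour $k+1$. These definitions agree on overlaps, their domains cover $E_{k+1}^{a_{k+1}}$, and $pg_{k+1}$ moves points by at most $\delta_{k+1}$.

It remains to check injectivity. If $g_{k+1}(u)=g_{k+1}(v)$, then $\operatorname{dist}(u,v)\le2\delta_{k+1}<a_{k+1}$. If one of the points lies in $E_k^{a_{k+1}}$, then both lie in $E_k^{a_k/2}$, where $g_{k+1}$ agrees with $g_k$. Otherwise both lie in the same ball $B(y,2a)$. In either case $u=v$. ∎

## 5. Proof of (b)⇒(a) in Theorem A

We prove the quantitative statement. Let $m=n-1\ne4$. Rescale by $1/\varepsilon$, so that the level set in question is $\gamma=\gamma_1$. Write $\Gamma=f(S)$, where $f$ is $K$-quasiconformal or, in the bi-Lipschitz case, $\varepsilon f$ is $K$-bi-Lipschitz. In both cases $f$ is $\eta$-quasisymmetric.

The constants $C,c$, and those implied by $\asymp$, depend only on $n,K,\mu_0$. We will choose integers $k,N,J$ depending only on the same data. By the smallness assumption on $\varepsilon$, we may take the rescaled $r_0$ and $\operatorname{diam}\Gamma$ as large as these choices require.

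Steps 1 and 2 construct two collars. Steps 3–5 parametrize $\gamma$ with uniform bounds. Step 6 extends the parametrization to $\mathbb R^n$.

### Step 1. The collar given by $f$

By quasisymmetry, there is $\Lambda\ge2$ with $\operatorname{diam}f(B(x,2t))\le\Lambda\operatorname{diam}f(B(x,t))$ for all $x,t$. For $x\in S$ and an integer $j$, define $\rho(x,j)$ by
$$\operatorname{diam}f\big(B(x,\rho(x,j))\big)=\Lambda^j.$$
Interpolate linearly to define $\rho(x,s)$ for real $s$. Inclusion of balls shows that $\rho(\cdot,s)$ is 1-Lipschitz. Quasisymmetry gives
$$2\rho(x,s)\le\rho(x,s+1)\le C\rho(x,s),\qquad \partial_s\rho\asymp\rho,\tag{4}$$
and, for $x,x'\in S$,
$$\begin{aligned}|f(x)-f(x')|\le\Lambda^s&\ \Longrightarrow\ |x-x'|\le C\rho(x,s),\\ |x-x'|\le\rho(x,s)&\ \Longrightarrow\ |f(x)-f(x')|\le\Lambda^{s+1}.\end{aligned}\tag{5}$$
Since $\operatorname{diam}\Gamma$ is large, $\rho<1/2$ for all values of $s$ used below. Put
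$$\psi(x,s)=(1\pm\rho(x,s))x,\qquad\Psi=f\circ\psi,$$
with the sign chosen so that $\Psi$ maps into $\Omega$. By (4), $\psi$ is locally $C$-bi-Lipschitz for the length element $|dx|+\rho\,|ds|$. Since $x$ is the point of $S$ nearest to $\psi(x,s)$, quasisymmetry gives
$$|\Psi(x,s)-f(x)|\asymp d(\Psi(x,s))\asymp\Lambda^s.\tag{6}$$

Each $z\in\Omega$ with $d(z)\le c\operatorname{diam}\Gamma$ equals $\Psi(x,s)$ for a unique $(x,s)$. Write $\pi(z)=x$. By (6),
$$|f(\pi(z))-z|\le Cd(z).\tag{7}$$

Let $Y_N$ be the sphere $S$ with the length element $10|dx|/\rho(x,N)$. For $x_0\in S$, put $R=\rho(x_0,N)$. Let $D(x_0)$ be the cap about $x_0$ that projects orthogonally onto the ball of radius $R/4$ in the tangent plane. Let $\chi:B^m\to D(x_0)$ be the inverse projection, rescaled to the unit ball.

On $B(x_0,R/2)$ we have $R/2\le\rho(\cdot,N)\le3R/2$. It follows that $D(x_0)$ contains the closed unit ball of $Y_N$ about $x_0$, and that $\chi$ is bi-Lipschitz into $Y_N$ with an absolute constant. So $Y_N$ is an $(m,L_0)$-space with $L_0$ independent of $N$.

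### Step 2. The collar given by a flow

This is a quantitative form of the gradient-like flow of [GS]. Put $\kappa=\mu_0^2/24$.

**Lemma 5.** *There is a $C$-Lipschitz vector field $V$ on $\mathbb R^n$ with $|V|\le2d$ such that*
$$\langle V(y),y-q\rangle\ge\mu_0^2\,d(y)^2/5\tag{8}$$
*whenever $0<d(y)<r_0/4$, $d(q)\le\kappa d(y)$ and $|y-q|\le(1+\kappa)d(y)$. Moreover, $\gamma$ is a closed Lipschitz $m$-manifold.*

*Proof.* Let $0<t=d(x)<r_0/2$. Lemma 1 gives a vector $w_x$ with $|w_x|\le\mu_0t$ and $d(x+w_x)\ge(1+\mu_0^2)t$.

Let $|y-x|\le\kappa t$, and let $q$ be as in the statement. Then $d(q)\le2\kappa t$ and $|y-q|\le(1+3\kappa)t$. Also
$$|y+w_x-q|\ge d(y+w_x)-d(q)\ge(1+\mu_0^2-3\kappa)t.$$
Expanding the square,
$$2\langle w_x,y-q\rangle\ge\big[(1+\mu_0^2-3\kappa)^2-(1+3\kappa)^2-\mu_0^2\big]t^2\ge\tfrac12\mu_0^2t^2\ge\tfrac25\mu_0^2d(y)^2.$$
In particular, by (1), $d$ increases at a definite rate in the direction $w_x$ near $x$. So $\gamma$ is locally a Lipschitz graph.

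Take a Whitney partition of unity $\{\omega_j\}$ on $\Omega$, with supports of bounded overlap contained in balls $B(x_j,\kappa d(x_j))$, and with $|\nabla\omega_j|\le C/d(x_j)$. Put $V=\sum\omega_jw_{x_j}$, summing over the $j$ with $d(x_j)<r_0/2$, and put $V=0$ off $\Omega$. This field has the stated properties. ∎

Let $\phi_\tau$ be the flow of $V$. It is $e^{C|\tau|}$-bi-Lipschitz. By (1) and (8), along trajectories in $\{0<d<r_0/4\}$,
$$\mu_0^2/5\le\tfrac{d}{d\tau}\log d\le2.$$
Let $P(z,s)$ be the point on the trajectory of $z$ where $d=\Lambda^s$. Since $|V|\le2d$,
$$|P(z,s)-z|\le C|d(z)-\Lambda^s|.\tag{9}$$

We use the following observation twice. Suppose a 1-Lipschitz function increases at rate at least $c'>0$ along the flow. Then the time at which a trajectory reaches a given level is locally Lipschitz in the starting point and in the level. The constant depends only on $c'$, $C$ and a bound for that time. Indeed, moving the starting point by $h$ changes the value at time $\tau$ by at most $e^{C|\tau|}h$, and this is corrected in time at most $e^{C|\tau|}h/c'$.

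Hence $P$ is locally Lipschitz. Its restriction to $\gamma\times[-J,J]$ has inverse $z\mapsto(P(z,0),\log_\Lambda d(z))$. So this restriction is a locally bi-Lipschitz embedding, with constant depending only on $J,n,K,\mu_0$.

### Step 3. A controlled homotopy equivalence

Let $p=\pi|_\gamma:\gamma\to S$ and $q(x)=P(\Psi(x,0),0)$.

- Letting $s$ run from $\log_\Lambda d(\Psi(x,0))$ to $0$ in $\pi(P(\Psi(x,0),s))$ gives a homotopy $\mathrm{id}\simeq pq$.
- For $y=\Psi(x,s_0)\in\gamma$, letting $s$ run from $s_0$ to $0$ in $P(\Psi(x,s),0)$ gives a homotopy $\mathrm{id}\simeq qp$.

By (6) and (9), all points of $\Omega$ occurring here have $d\asymp1$ and lie within distance $C$ of $f(x)$. By (7), (5) and (4), the track of the first homotopy and the $p$-image of the track of the second both lie in
$$B(x,C\rho(x,0))\subset B(x,C2^{-N}\rho(x,N)).\tag{10}$$
In particular, $\gamma$ is connected.

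### Step 4. Uniform local parametrizations

**Lemma 6.** *For each integer $k\ge0$ there are $N\ge k$ and $L$, depending only on $k,n,K,\mu_0$, with the following property. For each $x_0\in S$ there is an embedding $g:D(x_0)\to\gamma$ that is locally $L$-bi-Lipschitz for the metric of $Y_N$ and satisfies $|g-f|\le\Lambda^{N-k}$.*

*Proof. Existence with some constant.* Let $R=\rho(x_0,N)$. Conjugating dilation by $1/R$ with stereographic projection from $-x_0$ gives a Möbius map $T$ of $S$ such that
$$|Tx-Tx'|\asymp\frac{R\,|x-x'|}{(R+|x-x_0|)(R+|x'-x_0|)}.\tag{11}$$
Since $\rho(x,N)\le R+|x-x_0|$, (10) and (11) show that $Tp$ is a $C2^{-N}$-equivalence.

Given $\theta>0$, take $N$ large. By (T1) and (T2), there is a bi-Lipschitz homeomorphism $b:\gamma\to S$ with $|b-Tp|\le\theta$. Put $g=b^{-1}T$, so that $|Tpg-T|\le\theta$. For small $\theta$, (11) gives $|pg(x)-x|\le C\theta R$ on $D(x_0)$.

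By (4), we can choose $\theta$ in terms of $k$, independently of $N$, so that $C\theta R\le\rho(x,N-k-2)$ on $D(x_0)$. Then (5) and (7) give, for $N$ large,
$$|g-f|\le C+\Lambda^{N-k-1}\le\Lambda^{N-k}-2\quad\text{on }D(x_0).\tag{12}$$
Fix such an $N$.

*Uniformity of the constant.* Suppose no $L$ works. Then there are configurations $(f_j,\Omega_j,x_{0,j})$, satisfying our standing assumptions, for which the constant $L=j$ is not attainable. Translate so that $f_j(x_{0,j})=0$.

The maps $F_j=f_j\chi_j$ on $B^m$ are bounded by $\Lambda^N$, and they are uniformly equicontinuous by (4) and (5). The distance functions $d_j$ are 1-Lipschitz and vanish at $0$. After passing to a subsequence, we can therefore fix $i$ so that, for all $j\ge i$,
$$|F_j-F_i|\le1,\qquad |d_j-d_i|\le\mu_0^2/100\quad\text{on }B(0,2\Lambda^N+10).$$
Let $g_i$ satisfy (12) for configuration $i$, and let $V_i$ be the vector field of that configuration.

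Start a trajectory of $V_i$ on the image of $g_i$. For $|\tau|\le1/4$, it moves by at most $1$ and stays in $\{1/2\le d_i\le2\}$. Let $y$ be a point on it, and let $y'$ be a nearest point to $y$ in $\mathbb R^n\setminus\Omega_j$. Then
$$d_i(y')\le\kappa d_i(y),\qquad |y-y'|\le(1+\kappa)d_i(y).$$
By (8) and (1), $d_j$ increases along the trajectory at rate at least $\mu_0^2/20$. So the trajectory meets $\{d_j=1\}$ exactly once in this time interval, at a time $|\tau|\le1/5$.

By the observation in Step 2, the resulting map $\Sigma_j$ into $\{d_j=1\}$ is locally $C$-Lipschitz. It has the locally $C$-Lipschitz left inverse $P_i(\cdot,0)$. Hence $\Sigma_jg_i\chi_i\chi_j^{-1}$ is an embedding whose local bi-Lipschitz constant is bounded independently of $j$. By (12), it lies within $\Lambda^{N-k}$ of $f_j$. This is a contradiction for large $j$. ∎

### Step 5. A global parametrization

We apply the bi-Lipschitz version of Lemma 4 to $p:\gamma\to Y_N$, with $E=\emptyset$. Balls in this step are taken in $Y_N$.

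By (7), (5) and (4), the maps $g$ of Lemma 6 are $C2^{-k}$-sections. To check the condition on their images, let $y\in\gamma$ with $x=p(y)\in B(x_0,1/2)$. Join $y$ to $g(x)$ in $\gamma$ by three paths:

1. the homotopy track from $y$ to $q(x)$;
2. the $q$-image of a short arc from $x$ to $pg(x)$;
3. the homotopy track from $qpg(x)$ to $g(x)$.

By (10), the $p$-image of the whole path stays within $C2^{-k}$ of $x$. For large $k$, the path therefore misses $g(\partial B(x_0,1))$, which contains the boundary of the open set $g(B(x_0,1))$. Hence $y\in g(B(x_0,1))$.

Fix $k$ large enough for this and for Lemma 4. This also fixes $N$ and $L$. We obtain a $\frac1{10}$-section $g:Y_N\to\gamma$ that is locally $C$-bi-Lipschitz. Its image is open and closed, so $g$ is a homeomorphism. By (5) and (7),
$$|g-f|\le C\quad\text{on }S.\tag{13}$$

### Step 6. Extension to $\mathbb R^n$

For $|s|<J$, define
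$$\Phi(x,s)=P(g(x),s),\qquad h=\Psi^{-1}\Phi,$$
and write $h(x,s)=(x',s')$. Since $d(\Phi(x,s))=\Lambda^s$, (6) gives $|s'-s|\le C$. By (7), (9) and (13), $|f(x')-f(x)|\le C\Lambda^J$. Hence
$$|x'-x|\le C\rho(x,J)\le C2^{-J}\rho(x,2J).$$
These constants do not depend on $J$.

Let $Y=Y_{2J}\times\mathbb R$, with length element $|ds|/J$ on the second factor. This is an $(n,L_1)$-space with $L_1$ absolute, and $h$ moves points of $Y$ by at most $C/J$. Fix $J$ so large that $C/J<\min\{1,\delta(n,L_1)\}$.

With $J$ fixed, Steps 2 and 5 show that $\Phi$ is locally bi-Lipschitz on $\{|s|<J\}\subset Y$, with a controlled constant. By Step 1, $\psi$ is locally bi-Lipschitz on $\{|s|<4J\}\subset Y$ up to the scale factor $\rho(x,0)$. So $h=\psi^{-1}f^{-1}\Phi$ is quasiconformal with a controlled constant. In the bi-Lipschitz case $\rho(x,0)\asymp\varepsilon$, so $h$ is locally bi-Lipschitz with a controlled constant.

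Apply Lemma 4 with $X=Y$, with $p$ and all the $g_y$ equal to the identity, and with
$$E=\{s=0\}\cup\{|s|\ge3J\}.$$
Here $E^1=\{|s|<J\}\cup\{|s|>2J\}$. Take $g_0=h$ on the first part and $g_0=\mathrm{id}$ on the second. The two images are disjoint, so $g_0$ is injective.

We obtain an embedding $H:Y\to Y$, regular with a controlled constant, that equals $h$ on $\{s=0\}$ and the identity on $\{|s|\ge3J\}$. Its image is open and closed, so it is a homeomorphism.

Extend $\psi H\psi^{-1}$ from $\psi(\{|s|<4J\})$ by the identity to a homeomorphism $G$ of $\mathbb R^n$. Then $G$ is quasiconformal, or bi-Lipschitz in the second case, with constant depending only on $n,K,\mu_0$. For $x\in S$,
$$fG(\psi(x,0))=\Psi(h(x,0))=g(x).$$

Finally, the radial map $Z(z)=(1\pm\rho(z/|z|,0))z$, with $Z(0)=0$, is bi-Lipschitz on $\mathbb R^n$ with an absolute constant, and it equals $\psi(\cdot,0)$ on $S$. Thus $f\circ G\circ Z$ maps $S$ onto $\gamma$. Undoing the rescaling completes the proof. ∎

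**The case $n=5$.** The only obstruction is the use of (T2) in Lemma 6. That statement fails for general 4-manifolds [DS]. I do not know whether (b) implies (a) in $\mathbb R^5$.

## References

- [Al] M. Alattar, *Deformations of Lipschitz homeomorphisms*, arXiv:2409.06170.
- [ALS] D. Attali, A. Lieutier, D. Salinas, *Vietoris–Rips complexes also provide topologically correct reconstructions of sampled shapes*, Comput. Geom. 46 (2013).
- [CCL] F. Chazal, D. Cohen-Steiner, A. Lieutier, *A sampling theory for compact sets in Euclidean space*, Discrete Comput. Geom. 41 (2009).
- [CF] T. A. Chapman, S. Ferry, *Approximating homotopy equivalences by homeomorphisms*, Amer. J. Math. 101 (1979), 583–607.
- [DS] S. Donaldson, D. Sullivan, *Quasiconformal 4-manifolds*, Acta Math. 163 (1989).
- [Fe] S. Ferry, *When ε-boundaries are manifolds*, Fund. Math. 90 (1976).
- [Fu] J. H. G. Fu, *Tubular neighborhoods in Euclidean spaces*, Duke Math. J. 52 (1985).
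- [GS] K. Grove, K. Shiohama, *A generalized sphere theorem*, Ann. of Math. 106 (1977).
- [Ja] W. Jakobsche, *Approximating homotopy equivalences of surfaces by homeomorphisms*, Fund. Math. 118 (1983); *Approximating homotopy equivalences of 3-manifolds by homeomorphisms*, Fund. Math. 130 (1988).
- [Lu] J. Luukkainen, *Respectful deformation of bi-Lipschitz and quasisymmetric embeddings*, Ann. Acad. Sci. Fenn. Ser. A I Math. 13 (1988), 137–177.
- [Su] D. Sullivan, *Hyperbolic geometry and homeomorphisms*, in Geometric Topology, Academic Press, 1979.
- [TV1] P. Tukia, J. Väisälä, *Lipschitz and quasiconformal approximation and extension*, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 303–342.
- [TV2] P. Tukia, J. Väisälä, *Quasiconformal extension from dimension n to n+1*, Ann. of Math. 115 (1982).
- [VW1] V. Vellis, J.-M. Wu, *Sets of constant distance from a Jordan curve*, Ann. Acad. Sci. Fenn. Math. 39 (2014), 211–230; arXiv:1311.2104.
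- [VW2] V. Vellis, J.-M. Wu, *Quasisymmetric spheres over Jordan domains*, Trans. Amer. Math. Soc. 368 (2016), 5727–5751.
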